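\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Spectral convergence on $K3$ surfaces]
{A short proof of the spectral convergence in geometric quantization on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
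Hattori proved that, as the hyper-K\"ahler structure of a $K3$ surface tends to a large complex structure limit, the $\delb$-Laplacian on the prequantum line bundle converges to a direct sum of harmonic oscillators indexed by the Bohr-Sommerfeld fibers. We give a short proof which uses neither the Gross-Wilson gluing construction nor Gromov-Hausdorff convergence. It rests on an integral estimate between the Ricci-flat metric and a semi-flat metric, obtained by averaging along the fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a theorem of Hattori \cite{H} which connects the K\"ahler quantization of a $K3$ surface with its real quantization.

Let $(L,h,\nabla)$ be a prequantum line bundle on a symplectic manifold $(X,\omega)$, that is, a hermitian line bundle with a unitary connection of curvature $-i\omega$. Fix an integer $k\ge 1$. A compatible complex structure $J$ gives the quantum Hilbert space $H^0(X_J,L^k)$. A Lagrangian fibration $\mu$ gives instead $\C^{BS_k}$, where $BS_k$ is the set of points $b$ of the base such that $L^k$ has trivial holonomy on the possibly singular fiber $\mu^{-1}(b)$. These fibers are the \emph{Bohr-Sommerfeld fibers}. One expects the first space to converge to the second when $J$ degenerates to $\mu$.

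Such a convergence was obtained by explicit constructions of sections for abelian varieties \cite{BMN}, toric varieties \cite{BFMN}, flag manifolds \cite{HK} and nonsingular torus fibrations \cite{Yo}. Hattori and Yamashita \cite{HY1,HY2} formulated it as a convergence of spectral structures in the sense of Kuwae and Shioya \cite{KS}. Hattori \cite{H} then treated $K3$ surfaces, where neither the metrics nor the holomorphic sections are explicit.

To state the result, let $X$ be a $K3$ surface with complex structure $J_3$, holomorphic volume form $\Theta=\omega_1+i\omega_2$ and an elliptic fibration $\mu\colon X\to\bbP^1$. We assume that each singular fiber is of Kodaira type $I_n$ for some $n\geq 1$. Let $(L,h,\nabla)$ be a prequantum line bundle on $(X,\omega_1)$. Let $\omega_{3,s}$ be any K\"ahler forms on $X_{J_3}$ with $\omega_{3,s}^2=\omega_1^2=\omega_2^2$ for which the area of the fibers tends to $0$ as $s\to0$. Write $(g_s,J_{1,s},J_{2,s},J_3)$ for the resulting hyper-K\"ahler structures, and put
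\[
H^k_{\R^2}=L^2\bigl(\R^2,e^{-k|\xi|^2}d\xi\bigr)\otimes\C,\qquad
\Delta^k_{\R^2}=\sum_{j=1}^2\Bigl(-\frac{\del^2}{\del\xi_j^2}+2k\xi_j\frac{\del}{\del\xi_j}\Bigr).
\]

\begin{thm}\label{thm_main}
The set $BS_k$ is finite, and as $s\to0$ the spectral structures converge compactly:
\[
\Bigl(L^2\Bigl(X,\frac{\omega_1^2}{2s},L^k,h\Bigr),\,\Delta_{\delb_{J_{1,s}}}\Bigr)
\longrightarrow
\bigoplus_{b\in BS_k}\Bigl(H^k_{\R^2},\,\frac{\Delta^k_{\R^2}}{2}\Bigr).
\]
The orthogonal projections $P_s$ onto $H^0(X_{J_{1,s}},L^k)$ converge compactly to the orthogonal projection $P_0$ onto the kernel $\bigoplus_{b\in BS_k}\C$ of the limit.
\end{thm}

For fibers of type $I_1$ this is the main theorem of \cite{H}, stated there as Theorem 1.1 for $k=1$ and proved for all $k$. Our argument is the same for all $n$. As in \cite{H}, one recovers an equality due to Tyurin \cite{Ty}.

\begin{cor}\label{cor_dim}
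For every K\"ahler form $\omega_3$ on $X_{J_3}$ with $\omega_3^2=\omega_1^2$, the associated complex structure $J_1$ satisfies $\dim H^0(X_{J_1},L^k)=\#BS_k$.
\end{cor}

The proof in \cite{H} starts from the approximation of $g_s$ by Gross and Wilson \cite{GW}, who glue Ooguri-Vafa metrics to a semi-flat metric, and it sharpens their $C^2$ estimate. It then establishes an equivariant measured Gromov-Hausdorff convergence of the unit circle bundles of $L$, by a detailed study of the Ooguri-Vafa metric. Finally it applies the spectral theory of Ricci limit spaces \cite{CC,KS,HY1}.

We use none of these steps. In particular, the Gromov-Hausdorff convergence is neither needed nor reproved. Instead we read off a semi-flat metric $g_s'$ from the average of $\omega_{3,s}$ along the fibers. If the fibers have area $s$ and $\lambda^{\pm1}$ are the eigenvalues of $g_s$ with respect to $g_s'$, an integration by parts gives
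\begin{equation}\label{eq_key}
\int_X(\lambda+\lambda^{-1}-2)\,\frac{\omega_1^2}{2}\le s^2 .
\end{equation}
Sections of bounded energy live on regions whose volume is of order $s$, which is much larger than $s^2$. This allows us, after running the heat flow for a short time, to replace $g_s$ by $g_s'$ on all of $X$. For $g_s'$ the theorem is a computation with Fourier series, in which smooth and singular fibers are treated together.

Several ingredients come from earlier work. Semi-flat metrics are due to Greene, Shapere, Vafa and Yau \cite{GSVY}, and fiberwise potentials are standard in the study of collapsing \cite{To}. The integration by parts is a fiberwise form of Calabi's uniqueness argument \cite{Ca}. Fiber integrals like our function $G$ appear as height pairings in \cite{FT,Cao}, and the cohomology class of a semi-flat current is computed in \cite{WZ}. We have not found \eqref{eq_key} itself in the literature. Localization by Fourier series along the fibers, and the use of a spectral gap for the projections, follow \cite{HY1,H}. The rescaling is the usual harmonic approximation at a potential well \cite{Si}.

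Section \ref{sec_k3} lists the classical results that we use and describes the Bohr-Sommerfeld fibers. Section \ref{sec_spec} reduces the spectral convergence to two propositions. The estimate \eqref{eq_key} is proved in Section \ref{sec_approx}, and the two propositions in Sections \ref{sec_BS} and \ref{sec_cpt}. Section \ref{sec_hilb} treats the projections and the corollary.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item We take the area of the fibers as the parameter $s$, and $s$ is always small. Nothing is lost, since we use no continuity in $s$, and a constant factor in the measure is absorbed by the maps $\Phi_s$ of Definition \ref{def_conv}.
\item $X_y=\mu^{-1}(y)$, $\Crt$ is the set of critical values, and $X^{\rg}=X\setminus\mu^{-1}(\Crt)$. Integration along the fibers is $\mu_*$, and we omit $\mu^*$.
\item $dv=\omega_1^2/2$ is the volume form of every $g_s$, and $\nu=\mu_*dv$.
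\item $dA$ is the Euclidean area form of a holomorphic coordinate $y$, and $dd^c=2i\del\delb$.
\item $C$ and $c$ are positive constants that depend only on $X,\Theta,\mu,L,k$ and on choices made independently of $s$.
\end{itemize}

\section{Geometric quantization on elliptic $K3$ surfaces}\label{sec_k3}

\subsection{Ricci-flat metrics}
The metric $g_s$ is Ricci-flat, and $\omega_1$ is its K\"ahler form for $J_{1,s}$, hence is parallel. We need two standard results.

\begin{fact}[Bochner-Kodaira-Nakano; see {\cite[Section 1.4]{MM}}]\label{fact_BK}
Consider a line bundle of curvature $-ik\omega_1$ on a compact K\"ahler surface with K\"ahler form $\omega_1$. On its sections we have $2\Delta_{\delb}=\nabla^*\nabla-2k$. On $(2,1)$-forms with values in it we have $\Delta_{\delb}\ge k$.
\end{fact}

\begin{fact}[Bishop-Gromov, see \cite{Pe}; Li-Yau \cite{LY}]\label{fact_LY}
On a closed $4$-manifold with $\mathrm{Ric}\ge0$ and Riemannian measure $v$, the ratio $v(B(p,r))/r^4$ is nonincreasing in $r$. The heat kernel at time $t$ is at most $C/\inf_p v(B(p,\sqrt t))$, with a universal constant $C$.
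\end{fact}

\subsection{Elliptic fibrations}
We regard a smooth fiber as being of type $I_0$, and let $I_{n_b}$ be the type of $X_b$. Counting Euler characteristics gives $\sum_b n_b=24$.

\begin{fact}[Kodaira; see {\cite[Chapter V]{BHPV}}]\label{fact_Kod}
Let $D_b$ be a sufficiently small disc centered at $b\in\bbP^1$, with coordinate $y$. Then $U_b=\mu^{-1}(D_b)$ deformation retracts onto $X_b$. The smooth fibers over $D_b$ have a basis of $1$-cycles $\sigma_1(y),\sigma_2(y)$ with period ratio
\[
\tau(y)=\frac{n_b}{2\pi i}\log y+\tau_0(y),\qquad T:=\im\tau>0,
\]
where $\tau_0$ is holomorphic near $\overline{D_b}$. If $n_b\ge1$, then $X_b$ is a cycle of $n_b$ rational curves, $\mu=z_1z_2$ near each node, and $\sigma_1$ is the vanishing cycle.
\end{fact}

When $n_b\geq1$ we use the branch $0\le\arg y<2\pi$, so that $\re\tau$ is bounded. The integral of $\Theta$ over $\sigma_1$ is a holomorphic $1$-form without zeros on $D_b$; at a critical value this is a residue computation at a node. We choose the coordinate so that this form is $dy$. Away from $\Crt$, every local holomorphic section of $\mu$ then determines a fiber coordinate
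\[
z=\theta_1+\tau\theta_2,\qquad \theta\in\R^2/\Z^2,
\]
which vanishes on the section and satisfies $\Theta=dy\wedge dz$. With $d\theta=d\theta_1\wedge d\theta_2$ we have
\begin{equation}\label{eq_coord}
\omega_1=\re(dy)\wedge d\theta_1+\re(\tau\,dy)\wedge d\theta_2,\qquad
dv=\nu\wedge d\theta,\qquad \nu=T\,dA.
\end{equation}
For $a\in\R^2$ put
\[
|a|_\tau^2=\frac{|a_2-\tau a_1|^2}{T}=Ta_1^2+\frac{(a_2-a_1\re\tau)^2}{T}.
\]
This is the squared norm of $a_1d\theta_1+a_2d\theta_2$ for the flat metric $|dz|^2/T$ on $X_y$.

\subsection{Bohr-Sommerfeld fibers}
The form $\omega_1$ vanishes on the components of $X_b$, and $H^2(U_b,\Z)=H^2(X_b,\Z)$ is torsion-free. Hence $L^k$ has a unit frame $\bE$ on $U_b$. Write $\nabla\bE=-ik\gamma\otimes\bE$, so that $d\gamma=\omega_1$, and put $x_j(y)=\int_{\sigma_j(y)}\gamma$. By \eqref{eq_coord},
\begin{equation}\label{eq_dx}
dx_1=\re(dy),\qquad dx_2=\re(\tau\,dy).
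\end{equation}
In particular $x=(x_1,x_2)$ has a limit $x(0)$ as $y\to0$.

As $y\to0$ along a ray, the cycles $\sigma_j(y)$ can be taken to converge to cycles generating $H_1(X_b,\Z)$. Indeed, near a node $\sigma_1$ is the shrinking circle $|z_1|=|z_2|$, and $\sigma_2$ can be taken to run along $z_1>0$. Therefore a point $y\in D_b$, possibly the center, lies in $BS_k$ if and only if $kx(y)\in2\pi\Z^2$. If $b\in BS_k$, we multiply $\bE$ by a map $U_b\to S^1$ so that $x(0)=0$. This is possible because $H^1(U_b,\Z)=H^1(X_b,\Z)$.

\begin{lem}\label{lem_action}
We have $|x(y)-x(0)|_\tau^2=(1+o(1))\,T|y|^2$ as $y\to0$.
\end{lem}

\begin{proof}
Put $a=x(y)-x(0)$. By \eqref{eq_dx}, $a_1=\re y$ and $a_2=\re(\tau y)-\re\int_0^y y\tau'\,dy$. Hence
\[
a_2-\tau a_1=-iT\bar y-\re\int_0^y y\tau'\,dy .
\]
The integral is $O(|y|^2)$ if $n_b=0$ and $O(|y|)$ otherwise. In both cases it is $o(T|y|)$.
\end{proof}

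We shrink each $D_b$ so that its radius is less than $1/2$ and, on it,
\begin{equation}\label{eq_disc}
|x-x(0)|_\tau^2\ge\tfrac12T|y|^2,\qquad
|2\pi l-kx|\ge c\quad\text{if }l\in\Z^2,\ 2\pi l\ne kx(0).
\end{equation}
Then $D_b\setminus\{b\}$ contains no point of $BS_k\cup\Crt$. From now on we fix finitely many of these discs which cover $\bbP^1$. Every point of $BS_k\cup\Crt$ is one of their centers, so $BS_k$ is finite.

Let $Z_s$ be the union of the discs $\{|y|\le s\}\subset D_b$ for $b\in\Crt$. Then $\nu(Z_s)=O(s^2\log s^{-1})$, and $c\le T\le C\log s^{-1}$ outside $Z_s$. Thus
\begin{equation}\label{eq_Z}
\nu(Z_s)\le s^{3/2},\qquad
|a|_\tau^2\ge\frac{c\,|a|^2}{\log s^{-1}}\quad\text{on each }D_b\setminus Z_s .
\end{equation}

\section{Convergence of spectral structures and outline of the proof}\label{sec_spec}

\subsection{Definitions}
The following notions are those of \cite{KS}, in the form used in \cite{H}. They apply to sequences $s\to0$ as well. Quadratic forms take the value $+\infty$ outside their domains.

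\begin{dfn}\label{def_conv}
Hilbert spaces $H_s$ \emph{converge} to $H_0$ if we are given a dense subspace $\mathcal C\subset H_0$ and linear maps $\Phi_s\colon\mathcal C\to H_s$ with $\|\Phi_s\psi\|\to\|\psi\|$ for all $\psi\in\mathcal C$. In this situation:
\begin{itemize}
\item[(i)] $f_s\to\varphi$ \emph{strongly} if $\lim_j\limsup_{s\to0}\|f_s-\Phi_s\psi_j\|=0$ for some $\psi_j\in\mathcal C$ converging to $\varphi$.
\item[(ii)] $f_s\to\varphi$ \emph{weakly} if $\langle f_s,f_s'\rangle\to\langle\varphi,\varphi'\rangle$ whenever $f_s'\to\varphi'$ strongly.
\item[(iii)] Nonnegative self-adjoint operators with quadratic forms $\mathcal E_s$ \emph{converge compactly} if the following three conditions hold.
\begin{itemize}
\item[(a)] If $f_s\to\varphi$ weakly, then $\mathcal E_0(\varphi)\le\liminf\mathcal E_s(f_s)$.
\item[(b)] Each $\varphi\in H_0$ is a strong limit of some $f_s$ with $\limsup\mathcal E_s(f_s)\le\mathcal E_0(\varphi)$.
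\item[(c)] Each sequence with $\|f_s\|^2+\mathcal E_s(f_s)$ bounded has a strongly convergent subsequence.
\end{itemize}
\item[(iv)] Bounded operators $P_s$ \emph{converge compactly} to $P_0$ if $\langle P_sf_s,f_s'\rangle\to\langle P_0\varphi,\varphi'\rangle$ whenever $f_s\to\varphi$ and $f_s'\to\varphi'$ weakly.
\end{itemize}
\end{dfn}

Norms and inner products converge along strongly convergent families. Weakly convergent sequences are bounded, since otherwise we could test a subsequence against $f_s/\|f_s\|^{3/2}\to0$.

\subsection{Outline of the proof}
Let $H_s=L^2(X,dv/s,L^k,h)$ and $H_0=\bigoplus_{b\in BS_k}L^2(\C,d\xi)$, and put
\[
Q_s(f)=\frac1s\int_X|\nabla f|_{g_s}^2\,dv,\qquad
Q_0(\varphi)=\sum_{b\in BS_k}\int_\C\bigl(|d\varphi_b|^2+k^2|\xi|^2|\varphi_b|^2\bigr)\,d\xi .
\]
For $s\ge0$ let $\mathcal E_s=\frac12Q_s-k\|\cdot\|^2$. For $s>0$ this is the form of $\Delta_{\delb_{J_{1,s}}}$, by Fact \ref{fact_BK}. The unitary map $\varphi\mapsto e^{k|\xi|^2/2}\varphi$ identifies $(H_0,\mathcal E_0)$ with the limit in Theorem \ref{thm_main}.

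We take $\mathcal C=\bigoplus_{b\in BS_k}C_c^\infty(\C\setminus\{0\})$. It is dense in the domain of $Q_0$ for the form norm, because a point of the plane has zero capacity.

\begin{prop}\label{prop_upper}
There are linear maps $\Phi_s\colon\mathcal C\to H_s$ such that, for all $\psi\in\mathcal C$, we have $\|\Phi_s\psi\|\to\|\psi\|$ and $\limsup Q_s(\Phi_s\psi)\le Q_0(\psi)$.
\end{prop}

\begin{prop}\label{prop_lower}
Suppose that $\|f_s\|^2+Q_s(f_s)$ is bounded along a sequence $s\to0$. Then along a subsequence $f_s$ converges strongly, with respect to these maps, to some $\varphi\in H_0$ with $Q_0(\varphi)\le\liminf Q_s(f_s)$.
\end{prop}

\begin{proof}[Proof of the spectral convergence in Theorem \ref{thm_main}]
Condition (c) is contained in Proposition \ref{prop_lower}.

For (a) we may assume that the lower limit is finite, and we apply Proposition \ref{prop_lower} to a sequence realizing it. The strong limit of the subsequence must be the weak limit $\varphi$. The norms converge, so the inequality for $Q_s$ gives the one for $\mathcal E_s$.

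For (b) choose $\psi_j\in\mathcal C$ converging to $\varphi$, in the form norm if $Q_0(\varphi)<\infty$. By Proposition \ref{prop_upper} we can take $f_s=\Phi_s\psi_{j(s)}$, with $j(s)\to\infty$ slowly enough.
\end{proof}

\section{The approximation by semi-flat metrics}\label{sec_approx}

In this section $s$ is fixed, $\omega=\omega_{3,s}$, and the complex structure is $J_3$.

\subsection{Averaging along the fibers}
The translations $\theta\mapsto\theta+a$ by constants $a\in\R^2/\Z^2$ are biholomorphic, and the group they form does not depend on the choice of coordinates. Averaging $\omega$ over them gives a K\"ahler form $\bar\omega$ on $X^{\rg}$.

\begin{lem}\label{lem_adapted}
Near each regular value, the holomorphic section can be chosen so that $\bar\omega=s\,d\theta+\beta$, where $\beta$ is a $2$-form on the base.
\end{lem}

\begin{proof}
For an arbitrary section, invariance gives
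\[
\bar\omega=s\,d\theta+\alpha_1\wedge d\theta_1+\alpha_2\wedge d\theta_2+\beta_0
\]
with forms $\alpha_1,\alpha_2,\beta_0$ on the base. Since $d\bar\omega=0$, the $\alpha_j$ are closed. Writing $\alpha_1=s\,d\phi_2$ and $\alpha_2=-s\,d\phi_1$, we get
\[
\bar\omega=s\,d(\theta_1-\phi_1)\wedge d(\theta_2-\phi_2)+\beta .
\]
The section $\theta=\phi(y)$ is $\bar\omega$-orthogonal to the fibers. Since $\bar\omega$ has type $(1,1)$ and the fibers are complex, this section is holomorphic. We take it as the new zero section.
\end{proof}

We use only such coordinates from now on. The forms $d\theta_1,d\theta_2$ then vanish on the $\bar\omega$-orthogonal complement of the fibers, so they depend only on the basis $\sigma_1,\sigma_2$. Hence $d\theta$ and $\beta$ are defined on all of $X^{\rg}$. The form $\vartheta=d\theta_1+\tau\,d\theta_2=dz-\theta_2\tau'dy$ has type $(1,0)$, and
\begin{equation}\label{eq_sf}
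\eta=s\,d\theta+\frac{\nu}{s},\qquad g_s'=\frac sT|\vartheta|^2+\frac Ts|dy|^2
\end{equation}
are a K\"ahler form on $X^{\rg}$ and its metric. Since $\eta^2=2dv=\omega^2$, the eigenvalues of $g_s$ with respect to $g_s'$ are $\lambda$ and $\lambda^{-1}$ for a function $\lambda\ge1$. Moreover $\omega\wedge\eta=(\lambda+\lambda^{-1})\,dv$.

\subsection{Integral estimate}

\begin{prop}\label{prop_key}
We have $\int_{X^{\rg}}(\lambda+\lambda^{-1}-2)\,dv\le s^2$.
\end{prop}

\begin{proof}
Write $\omega|_{X_y}=s\,w\,d\theta$ with $w=\sum_{l\in\Z^2}w_l(y)e^{2\pi il\cdot\theta}$. Then $w>0$ and $w_0=1$, so $|w_l|\le1$. Let $u\in C^\infty(X^{\rg})$ be the unique function which on each fiber has mean zero and satisfies $dd^cu=s(w-1)\,d\theta$. Its Fourier coefficients are $-sw_l/(4\pi^2|l|_\tau^2)$ for $l\neq0$, and therefore
\begin{equation}\label{eq_G}
G(y):=\int_{X_y}du\wedge d^cu=\frac{s^2}{4\pi^2}\sum_{l\ne0}\frac{|w_l|^2}{|l|_\tau^2}.
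\end{equation}

\emph{Step 1: $\omega=\bar\omega+dd^cu$ on $X^{\rg}$.}
The difference $\kappa$ of the two sides is a closed real $(1,1)$-form. It vanishes on the fibers and its average is zero. Hence
\[
\kappa=p\,\vartheta\wedge d\bar y+\bar p\,\bar\vartheta\wedge dy+q\,dA,
\]
where $p$ and $q$ have mean zero on each fiber. The coefficient of $d\bar z\wedge dz\wedge d\bar y$ in $d\kappa$ is $\del p/\del\bar z$. So $p$ is constant on each fiber, and $p=0$. Then $dq\wedge dA=0$, which gives $q=0$ in the same way.

\emph{Step 2: the integrand pushes forward to $\frac12dd^cG$.}
The map $\mu_*$ commutes with $dd^c$, and we have $\mu_*(u\bar\omega)=0$ and $\mu_*(u\,dd^cu)=-G$. By Step 1,
\[
2\nu=\mu_*\omega^2=\mu_*\bar\omega^2+dd^c\mu_*(2u\bar\omega+u\,dd^cu)=2s\beta-dd^cG .
\]
Since $\eta$ is translation invariant, $\mu_*(\omega\wedge\eta)=\mu_*(\bar\omega\wedge\eta)=\nu+s\beta$. It follows that
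\begin{equation}\label{eq_defect}
\mu_*\bigl((\lambda+\lambda^{-1}-2)\,dv\bigr)=s\beta-\nu=\tfrac12\,dd^cG .
\end{equation}
In particular $G$ is subharmonic on $\bbP^1\setminus\Crt$.

\emph{Step 3: the growth of $G$ at $b\in\Crt$.}
The function $sw/T=(\omega\wedge dA)/dv$ is smooth across $X_b$. So $w\le K_sT$ near $X_b$, for a constant $K_s$ whose size will not matter. Thus $\sum_l|w_l|^2=\int_{X_y} w^2d\theta\le K_sT$. In \eqref{eq_G} we have $|l|_\tau^2=l_2^2/T$ if $l_1=0$, and $|l|_\tau^2\ge T$ otherwise. Hence, as $y\to0$ with $s$ fixed,
\[
G\le\frac{s^2}{4\pi^2}\Bigl(\frac{\pi^2}{3}T+K_s\Bigr)=\frac{n_bs^2}{24\pi}\log|y|^{-1}+O(1).
\]
Let $M_b(t)$ be the mean of $G$ on the circle $|y|=e^{-t}$. It is convex in $t$, so this bound forces $M_b'(t)\le n_bs^2/(24\pi)$. By Green's formula, the integral of \eqref{eq_defect} over the complement of the discs $\{|y|<e^{-t}\}$ equals
\[
\pi\sum_{b\in\Crt}M_b'(t)\le\frac{s^2}{24}\sum_bn_b=s^2 .
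\]
Now let $t\to\infty$.
\end{proof}

Define $Q_s'(f)=s^{-1}\int_{X^{\rg}}|\nabla f|^2_{g_s'}\,dv$. We use the notations $\|f\|$, $Q_s(f)$ and $Q_s'(f)$ for functions as well, with $\nabla=d$.

\begin{cor}\label{cor_compare}
Let $f$ be a Lipschitz function or a Lipschitz section of $L^k$, and let $0<\varepsilon\le1$. Then
\begin{align*}
Q_s'(f)&\le(1+\varepsilon)Q_s(f)+2s\varepsilon^{-1}\sup|\nabla f|_{g_s}^2,\\
Q_s(f)&\le(1+\varepsilon)Q_s'(f)+2s\varepsilon^{-1}\sup|\nabla f|_{g_s'}^2 .
\end{align*}
\end{cor}

\begin{proof}
Each of the two squared norms of $\nabla f$ is at most $\lambda$ times the other. If $\lambda>1+\varepsilon$, then $\lambda+\lambda^{-1}-2=(\lambda-1)(1-\lambda^{-1})\ge(\lambda-1)\varepsilon/2$. Hence $\lambda\le1+\varepsilon+2\varepsilon^{-1}(\lambda+\lambda^{-1}-2)$ everywhere, and Proposition \ref{prop_key} applies.
\end{proof}

\section{Neighborhood of Bohr-Sommerfeld fibers}\label{sec_BS}

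\subsection{Fourier expansion}
On $U_b\cap X^{\rg}$ put $\gamma_s=x_1d\theta_1+x_2d\theta_2$. This form is single-valued: it vanishes on the $\bar\omega$-orthogonal complement of the fibers, and on each fiber it is the invariant form with the same periods as $\gamma$. By \eqref{eq_coord} and \eqref{eq_dx}, the form $\gamma-\gamma_s$ is closed. It has no periods on the fibers, so it is exact over any small disc of regular values.

Over such a disc $L^k$ therefore has a unit frame $\bE'$ with $\nabla\bE'=-ik\gamma_s\otimes\bE'$. For $f=\sum_lf_l(y)e^{2\pi il\cdot\theta}\,\bE'$, formula \eqref{eq_sf} gives
\begin{equation}\label{eq_Fourier}
\int_{X_y}|\nabla f|_{g_s'}^2\,d\theta
=\sum_{l\in\Z^2}\Bigl(\frac sT|df_l|^2+\frac1s|2\pi l-kx|_\tau^2\,|f_l|^2\Bigr),
\end{equation}
where $|df_l|$ is the Euclidean norm in the coordinate $y$. For functions the same formula holds with $k=0$. Integrating \eqref{eq_Fourier} against $\nu/s$ gives $Q_s'(f)$.

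The next lemma shows that $\bE'$ has no monodromy around $X_b$.

\begin{lem}\label{lem_frame}
On $U_b\setminus X_b$ there is a unit frame $\bE_{b,s}$ of $L^k$ with $\nabla\bE_{b,s}=-ik\gamma_s\otimes\bE_{b,s}$.
\end{lem}

\begin{proof}
The class of $\gamma-\gamma_s$ vanishes on the fibers, so it comes from the punctured disc. That is, $\gamma-\gamma_s=d\phi+a\,d\arg y$ for a real function $\phi$ and a constant $a$. Take the wedge product with $\omega=\omega_{3,s}$ and integrate over $Y=\mu^{-1}\{|y|=r\}$:
\[
2\pi sa=\int_Y\omega\wedge\gamma-\int_Y\omega\wedge\gamma_s .
\]
The first integral vanishes by Stokes' theorem, since $\gamma$ is smooth on $U_b$ and $\omega\wedge\omega_1=0$. In the second we may replace $\omega$ by $\bar\omega$, because $\gamma_s$ is translation invariant. But $\bar\omega\wedge\gamma_s=\beta\wedge\gamma_s$ vanishes on $Y$. Hence $a=0$, and we take $\bE_{b,s}=e^{ik\phi}\bE$.
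\end{proof}

\subsection{Proof of Proposition \ref{prop_upper}}
For $b\in BS_k$ we rescale the coordinate on $D_b$ by $y=r_s\xi$, where
\[
r_s^2=\frac{s}{T(0)}\quad\text{if }n_b=0,\qquad
r_s^2=\frac{4\pi s}{n_b\log s^{-1}}\quad\text{if }n_b\ge1 .
\]
Suppressing the dependence on $b$, put
\[
\rho_s(\xi)=\frac{r_s^2\,T(r_s\xi)}{s},\qquad V_s(\xi)=\frac{k^2}{s}|x(r_s\xi)|_\tau^2 ,
\]
so that $\nu/s=\rho_s\,d\xi$. The formula for $\tau$ in Fact \ref{fact_Kod} and Lemma \ref{lem_action} give
\begin{equation}\label{eq_rho}
\begin{gathered}
\rho_s\to1,\quad V_s\to k^2|\xi|^2\quad\text{locally uniformly on }\C\setminus\{0\},\\
\rho_s\to1\text{ in }L^2_{\rm loc}(\C),\qquad \rho_s\ge\tfrac12\text{ on each bounded set for small }s .
\end{gathered}
\end{equation}
For $\psi\in\mathcal C$ define
\[
\Phi_s\psi=\sum_{b\in BS_k}\psi_b(y/r_s)\,\bE_{b,s},
\]
where each term is extended by zero. For small $s$ the terms are smooth and have disjoint supports, and on the support of the $b$-th term
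\[
|\nabla\Phi_s\psi|^2_{g_s'}=\rho_s^{-1}|d\psi_b|^2+V_s|\psi_b|^2 .
\]
By \eqref{eq_rho} this is bounded uniformly in $s$, and we have $\|\Phi_s\psi\|\to\|\psi\|$ and $Q_s'(\Phi_s\psi)\to Q_0(\psi)$. Corollary \ref{cor_compare} with $\varepsilon=\sqrt s$ gives $\limsup Q_s(\Phi_s\psi)\le Q_0(\psi)$. \qed

\section{Compactness}\label{sec_cpt}

\subsection{Reduction to the semi-flat metric}
To apply Corollary \ref{cor_compare} to a general section we need a gradient bound, which will come from a rough lower bound for the volume of balls. We first show that small subsets of the base carry little mass.

\begin{lem}\label{lem_small}
Let $f$ be a Lipschitz function or a Lipschitz section of $L^k$, and let $Z\subset\bbP^1$ be a Borel set with $\nu(Z)\le33s^{3/2}$. Then
\[
\frac1s\int_{\mu^{-1}(Z)}|f|^2dv\le Cs^{1/8}\bigl(Q_s'(f)+\|f\|^2\bigr).
\]
\end{lem}

\begin{proof}
Let $N(y)^2=\int_{X_y}|f|^2d\theta=\sum_l|f_l|^2$. Then $\int N^2\nu=s\|f\|^2$. Since $|dN|^2\le\sum_l|df_l|^2$, formula \eqref{eq_Fourier} shows that the Dirichlet integral of $N$ is at most $Q_s'(f)$. As $N$ is bounded, the points of $\Crt$ are removable, and $N\in W^{1,2}(\bbP^1)$.

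With respect to the round metric, the density of $\nu$ is bounded below and square integrable. The Sobolev inequality on $\bbP^1$ therefore gives
\[
\|N\|_{L^8(\nu)}^2\le C\|N\|_{L^{16}}^2\le C\|N\|_{W^{1,2}}^2\le C\bigl(Q_s'(f)+\|f\|^2\bigr).
\]
We conclude by H\"older's inequality, $s^{-1}\int_ZN^2\nu\le s^{-1}\nu(Z)^{3/4}\|N\|^2_{L^8(\nu)}$.
\end{proof}

\begin{lem}\label{lem_vol}
For small $s$, every unit ball of $(X,g_s)$ has volume at least $s^{3/2}$.
\end{lem}

\begin{proof}
Otherwise there are $p\in X$ and $R\ge1$ with $v(B(p,R))=s^{3/2}$, and then $v(B(p,2R))\le16s^{3/2}$ by Fact \ref{fact_LY}. The $1$-Lipschitz function $f=\max\{2-d(p,\cdot)/R,\,0\}$ satisfies $\|f\|^2\ge s^{1/2}$ and $Q_s(f)\le16s^{1/2}$. Corollary \ref{cor_compare} with $\varepsilon=1$ gives $Q_s'(f)\le34\|f\|^2$.

Let $Z$ be the union of $Z_s$ and the set of $y$ for which $B(p,2R)\cap X_y$ has $d\theta$-measure greater than $1/2$. Then $\nu(Z)\le33s^{3/2}$. For $y\notin Z$, the Cauchy-Schwarz inequality gives $|f_0|^2\le\frac12\int_{X_y}f^2d\theta$. So by \eqref{eq_Z} and \eqref{eq_Fourier}, for almost all such $y$,
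\[
\int_{X_y}f^2d\theta\le2\sum_{l\ne0}|f_l|^2\le Cs\log s^{-1}\int_{X_y}|df|_{g_s'}^2\,d\theta .
\]
Together with Lemma \ref{lem_small} this yields $\|f\|^2\le C(s^{1/8}+s\log s^{-1})\|f\|^2$, which is false for small $s$.
\end{proof}

\begin{lem}\label{lem_smooth}
For every $f\in H_s$ with $Q_s(f)<\infty$ there is a smooth section $\tilde f$ with
\[
\|f-\tilde f\|^2\le s^{1/8}Q_s(f),\qquad Q_s'(\tilde f)\le(1+Cs^{1/8})\,Q_s(f).
\]
\end{lem}

\begin{proof}
All operators in this proof are those of $g_s$. Put $f^t=e^{-t\nabla^*\nabla}f$ for $0<t\le1$. By the spectral theorem, $\|f-f^t\|^2\le tQ_s(f)$ and $Q_s(f^t)\le Q_s(f)$.

The Ricci curvature vanishes, and the curvature $-ik\omega_1$ of $L^k$ is parallel. Commuting derivatives, we see that $\nabla^*\nabla(\nabla f^t)-\nabla(\nabla^*\nabla f^t)$ is twice a contraction of $ik\omega_1$ with $\nabla f^t$, and so has norm $2k|\nabla f^t|$. Therefore
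\[
(\del_t+d^*d)\,|\nabla f^t|^2\le4k\,|\nabla f^t|^2 .
\]
By Fact \ref{fact_LY} and Lemma \ref{lem_vol}, the scalar heat kernel at time $t/2$ is at most $Ct^{-2}s^{-3/2}$. The maximum principle on $[t/2,t]$ gives
\[
\sup|\nabla f^t|^2\le Ct^{-2}s^{-3/2}\int_X|\nabla f^{t/2}|^2dv\le Ct^{-2}s^{-1/2}Q_s(f).
\]
Hence $Q_s'(f^t)\le(1+\varepsilon+C\varepsilon^{-1}t^{-2}s^{1/2})Q_s(f)$ by Corollary \ref{cor_compare}. We take $t=\varepsilon=s^{1/8}$ and $\tilde f=f^t$.
\end{proof}

\subsection{Localization}
Let $f$ be a smooth section of $L^k$. For $b\in BS_k$ let $\varphi_{b,s}(\xi)$ be the mean of $f/\bE_{b,s}$ over the fiber at $y=r_s\xi$, which is the Fourier coefficient with $l=0$. For $R\ge1$ and small $s$, let $\Pi_Rf$ be the section equal to $\varphi_{b,s}\bE_{b,s}$ over the disjoint discs $\{|\xi|<R\}\subset D_b$, $b\in BS_k$, and to zero elsewhere.

\begin{lem}\label{lem_loc}
For each $R\ge1$ there is $s_R>0$ such that, for $s<s_R$ and all smooth $f$,
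\[
\|f-\Pi_Rf\|^2\le CR^{-2}\bigl(Q_s'(f)+\|f\|^2\bigr).
\]
\end{lem}

\begin{proof}
On each fiber $\Pi_R$ is an orthogonal projection. So Lemma \ref{lem_small} bounds the contribution of $Z_s$ as soon as $s^{1/8}\le R^{-2}$. Outside $Z_s$ it suffices, by \eqref{eq_Fourier}, to prove
\[
s^{-1}|2\pi l-kx|_\tau^2\ge cR^2
\]
for every Fourier mode $l$ which occurs in $f-\Pi_Rf$. We compute in a disc $D_b$ containing the given point. If the point lies in one of the discs $\{|\xi|<R\}$, we choose $b$ to be its center.

If $2\pi l\ne kx(0)$, the left side is at least $c/(s\log s^{-1})$ by \eqref{eq_disc} and \eqref{eq_Z}, which is enough for small $s$. Otherwise $b\in BS_k$, $l=0$ and $|y|\ge Rr_s$, and by \eqref{eq_disc} the left side is at least $T|y|^2/(2s)$. On $D_b$ the function $T|y|^2$ is comparable to $|y|^2$ or to $|y|^2\log|y|^{-1}$, both of which increase with $|y|$. At $|y|=Rr_s$ it equals $sR^2\rho_s\ge sR^2/2$. This proves the claim.
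\end{proof}

\subsection{Proof of Proposition \ref{prop_lower}}
By Lemma \ref{lem_smooth}, it suffices to prove the proposition for smooth $f_s$, with $Q_s'$ in place of $Q_s$. Let $\varphi_{b,s}$ be the functions attached to $f_s$ above. Keeping only $l=0$ in \eqref{eq_Fourier}, we get for every $R$ and small $s$
\begin{equation}\label{eq_zero}
\begin{gathered}
\sum_b\int_{|\xi|<R}\bigl(|d\varphi_{b,s}|^2+\rho_sV_s|\varphi_{b,s}|^2\bigr)d\xi\le Q_s'(f_s),\\
\sum_b\int_{|\xi|<R}\rho_s|\varphi_{b,s}|^2d\xi\le\|f_s\|^2 .
\end{gathered}
\end{equation}
Each $\varphi_{b,s}$ is a bounded function, so the origin is removable. By \eqref{eq_rho} and \eqref{eq_zero}, the sequence $\varphi_{b,s}$ is bounded in $W^{1,2}$ of every disc. By Rellich's theorem, a subsequence converges to some $\varphi_b$, weakly in $W^{1,2}_{\rm loc}(\C)$ and strongly in $L^4_{\rm loc}(\C)$. Passing to the limit in \eqref{eq_zero} on the annuli $R^{-1}<|\xi|<R$ and letting $R\to\infty$, we find that $\varphi=(\varphi_b)_b$ lies in $H_0$ and that $Q_0(\varphi)\le\liminf Q_s'(f_s)$.

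Let $\psi\in\mathcal C$ be supported in $\{|\xi|<R\}$. Since $\rho_s\to1$ in $L^2_{\rm loc}$,
\[
\|\Pi_Rf_s-\Phi_s\psi\|^2=\sum_b\int_{|\xi|<R}\rho_s|\varphi_{b,s}-\psi_b|^2d\xi
\longrightarrow\sum_b\int_{|\xi|<R}|\varphi_b-\psi_b|^2d\xi .
\]
By Lemma \ref{lem_loc}, $\limsup\|f_s-\Phi_s\psi\|\le\|\varphi-\psi\|+O(R^{-1})$. Letting $R\to\infty$ and then $\psi\to\varphi$ shows that $f_s\to\varphi$ strongly. \qed

\section{Convergence of the spaces of holomorphic sections}\label{sec_hilb}

\begin{proof}[End of the proof of Theorem \ref{thm_main}]
If $f$ is an eigensection of $\Delta_{\delb_{J_{1,s}}}$ with nonzero eigenvalue, then $\delb f$ is a nonzero eigenform with the same eigenvalue. So is its product with the parallel $(2,0)$-form $\omega_2+i\omega_{3,s}$. By Fact \ref{fact_BK} the eigenvalue is at least $k$, and hence
\[
k\|f-P_sf\|^2\le\mathcal E_s(f)\qquad\text{for all }f\in H_s .
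\]
Combined with condition (b) of Definition \ref{def_conv}, this shows that every $\chi$ in the image of $P_0$ is a strong limit of holomorphic sections $\chi_s$.

Now let $f_s\to\varphi$ weakly. The sections $P_sf_s$ are bounded and $\mathcal E_s(P_sf_s)=0$. By (c) and (a), every sequence of them has a subsequence which converges strongly to some $\varphi''$ in the image of $P_0$. For $\chi$ and $\chi_s$ as above,
\[
\langle\varphi'',\chi\rangle=\lim\langle P_sf_s,\chi_s\rangle=\lim\langle f_s,\chi_s\rangle=\langle\varphi,\chi\rangle .
\]
So $\varphi''=P_0\varphi$, and $P_sf_s\to P_0\varphi$ strongly. Consequently $\langle P_sf_s,f_s'\rangle\to\langle P_0\varphi,\varphi'\rangle$ whenever $f_s'\to\varphi'$ weakly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dim}]
For $0<t<1$, add to $t[\omega_3]$ the positive multiple of the fiber class which makes its square equal to $[\omega_1]^2$. These classes are K\"ahler, so Yau's theorem \cite{Yau} provides a family to which Theorem \ref{thm_main} applies. By the Kodaira vanishing and Riemann-Roch theorems, the space of holomorphic sections of $L^k$ has dimension $k^2c_1(L)^2/2+2$, both for $J_1$ and for every $J_{1,s}$.

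In the preceding proof we saw that an orthonormal basis of the image of $P_0$ is a strong limit of holomorphic sections. So this dimension is at least $\#BS_k$. By (c) and (a), orthonormal bases of holomorphic sections subconverge strongly to an orthonormal system in the image of $P_0$. So it is at most $\#BS_k$.
\end{proof}

\end{document}
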